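# A hard phase in Bayes-optimal inference for spreading processes on random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the sources of an SI epidemic from one snapshot. Belief Propagation (BP) was conjectured to solve this problem optimally on large random graphs. Its failure at low source density has been attributed either to finite-size effects or to replica symmetry breaking. We prove that the conjecture is false in general. On random $d$-regular graphs with any $d\ge3$, for late snapshots and transmission probability equal or close to one, we compute both the optimal error and the error of local algorithms such as BP. Below an explicit threshold almost all sources can be recovered, while every local algorithm misses the optimum by a constant. For deterministic spreading we also prove that the transition is of first order, and we derive a sum rule that excludes static replica symmetry breaking on every graph.

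## 1 Introduction

Epidemics, rumours and failures are commonly modelled as processes spreading along the edges of a network. Reconstructing their origin from partial observations is a Bayesian problem: the dynamics supplies the prior, and the best estimators are functions of the posterior marginals. Altarelli et al. [1] showed how to approximate these marginals with BP.

Ghio, Aragon, Biazzo and Zdeborová [2] tested this algorithm on random 3-regular graphs. They found no phase transition and no hard phase, and conjectured that BP is asymptotically Bayes-optimal. For late snapshots and few sources BP did not converge, which they ascribed to finite-size effects. Braunstein et al. [3, 4] saw the same anomaly in the cavity equations. For deterministic spreading they presented it as evidence of replica symmetry breaking (RSB) under the Nishimori conditions, and suggested that the overlap need not be self-averaging. The nature of this phase was still described as open in [5]. First-order transitions have been found numerically when the sources are generated by a neural network [6], but not for independent sources. None of these conclusions is rigorous.

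Rigorous results exist for related problems. Replica symmetry holds for product priors once a small amount of side information is added [7, 8], but this does not decide the question for the unperturbed posterior. Limits of local algorithms are known for a hidden community [9]. A deterministic snapshot is also an instance of group testing [10], with the balls of the graph as pools. For random pools and sublinearly many defectives, all-or-nothing transitions [11, 12] and low-degree hardness [12] are known. Those results do not cover our setting, where the sources have positive density and neighbouring pools share a constant fraction of their elements.

In this paper we determine the phase diagram for late snapshots, in the window of source densities where inference breaks down. It contains a hard phase, already on 3-regular graphs with independent sources. We also show that the model of [4] has no static RSB.

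Sec. 2 defines the problem and proves replica symmetry. Sec. 3 gives the performance of BP, Sec. 4 gives the optimal performance, and Sec. 5 compares the two. The longer proofs are in the appendices.

## 2 Bayesian inference of the sources from a snapshot

### 2.1 The spreading model

Let $G$ be a known graph with $N$ nodes. Each node is a source independently with probability $\delta$. We write $X$ both for the set of sources and for its indicator vector. At each time step, every infected node infects each susceptible neighbour independently with probability $\lambda$. We observe the snapshot $Y$ at time $T$, where $Y_v=1$ if $v$ is infected.

Let $B_v$ be the ball of radius $T$ around $v$. For $\lambda=1$,

$$Y_v=\mathbb 1[X\cap B_v\neq\emptyset].$$

### 2.2 The optimal error and overlap

Let $m_i=\mathbb E[X_i\mid Y]$. The rescaled minimum mean squared error and the rescaled optimal overlap at time zero are

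$$M=\frac1{\delta N}\sum_i\mathbb E(X_i-m_i)^2,\qquad \widetilde{\mathrm O}=1-\frac1{\delta N}\sum_i\mathbb E\min(m_i,1-m_i).$$

Expectations and entropies are taken at fixed $G$ unless stated otherwise. Logarithms are natural, and $h$ is the binary entropy.

### 2.3 Nishimori conditions and replica symmetry

Let $X'$ be a sample from the posterior. The Nishimori conditions [13] say that $X$ and $X'$ are independent and identically distributed given $Y$. In particular,

$$M=\mathbb E\,\hat q,\qquad \hat q=\frac{|X\setminus X'|}{\delta N}.$$

Define the replica overlap, the posterior covariance and the spin-glass susceptibility by

$$Q=\frac{|X\cap X'|}N,\qquad \Gamma_{ij}=\operatorname{Cov}(X_i,X_j\mid Y),\qquad \chi=\frac1N\sum_{i,j}\mathbb E\,\Gamma_{ij}^2 .$$

Let $m_j^{(i)}$ be the posterior mean of $X_j$ when the snapshot is erased on $B_i$, and set $\psi(\delta)=\delta M/(1-\delta)\in[0,\delta]$.

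**Theorem 1.** *Let $\lambda=1$. For every graph, every $T$ and every $\delta\in(0,1)$, with the convention $0/0=0$,*

$$(1-\delta)^2\psi'(\delta)=\frac1{\delta N}\sum_{i,j}\mathbb E\frac{\Gamma_{ij}^2}{m_i}+\frac1N\sum_{i\ne j}\mathbb E\big(m_j-m_j^{(i)}\big)^2. \tag{1}$$

*Consequently $\psi$ is nondecreasing, and*

$$\int_0^1\chi\,d\delta\le1,\qquad \mathbb E\operatorname{Var}(Q\mid Y)\le 2N^{-1/4}\quad\text{for every }\delta .$$

*If every ball $B_v$ has at most $V$ nodes, then also $\int_0^1\operatorname{Var}(Q)\,d\delta=O((V^2/N)^{1/5})$, with an absolute constant.*

*Proof.* The idea is that revealing a source at $i$ has the same effect on the other nodes as erasing the snapshot on $B_i$.

Put $e_j=\mathbb E(X_j-m_j)^2$. Since $m_j$ minimises this error, its dependence on $\delta$ does not contribute to the derivative. Thus

$$(1-\delta)e_j'=\sum_i\Big(\mathbb E[(X_j-m_j)^2\mid X_i=1]-e_j\Big). \tag{2}$$

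Let $i\neq j$. Given $X_i=1$, the snapshot equals $1$ on $B_i$, while $X_j$ and the rest of the snapshot keep their unconditional joint law. Hence, when $m_i>0$,

$$m_j^{(i)}=\mathbb E[X_j\mid Y,X_i=1]=m_j+\Gamma_{ij}/m_i .$$

Applying Pythagoras' identity first under the conditional law and then under the unconditional one gives

$$\mathbb E[(X_j-m_j)^2\mid X_i=1]=e_j+\mathbb E(m_j-m_j^{(i)})^2+\delta^{-1}\mathbb E[\Gamma_{ij}^2/m_i].$$

For $i=j$ the left side equals $\delta^{-1}\mathbb E[m_j(1-m_j)^2]=\delta^{-1}\mathbb E[\Gamma_{jj}^2/m_j]$. With $\bar e=\delta M$ we have $(1-\delta)\bar e'+\bar e=(1-\delta)^2\psi'$, so summing (2) over $j$ proves (1).

Since $m_i\le1$, we obtain $\chi\le\delta(1-\delta)^2\psi'$, which gives the integral bound. By (2), $\bar e'$ is the covariance of a $[0,1]$-valued loss with $(|X|-\delta N)/(\delta(1-\delta))$. Cauchy–Schwarz then gives

$$\chi\le\delta(1-\delta)\bar e'+\delta\bar e\le\sqrt N .$$

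Finally,

$$\operatorname{Var}(Q\mid Y)=\frac1{N^2}\sum_{i,j}\big((m_im_j+\Gamma_{ij})^2-m_i^2m_j^2\big)\le\frac2{N^2}\sum_{i,j}|\Gamma_{ij}|,$$

whose mean is at most $2\sqrt{\chi/N}$. The last assertion is proved in Appendix F. ∎

The overlap distribution is therefore trivial at every $\delta$. On bounded-degree graphs with fixed $T$, there is no interval of $\delta$ on which $\chi$ diverges or the variance of $Q$ stays bounded away from zero. The instability reported in [4] for $d=3$, $T=8$ and $0.00542\le\delta\le0.0152$ is thus not a static RSB phase.

## 3 Inference with Belief Propagation

After $R$ parallel sweeps of BP, with any damping and any initialisation independent of the epidemic, the belief at $i$ depends on the snapshot only within distance $R$ of $i$. Call any estimator with this property *$R$-local*. It may use the whole graph. Let $M^R$ and $\widetilde{\mathrm O}^R$ be the best error and overlap of $R$-local estimators. Undamped BP started from the prior messages is the best such estimator at every node with a tree neighbourhood, because BP is exact on trees.

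From now on $G$ is a uniformly random $d$-regular graph with $d\ge3$ fixed. Set

$$b=d-1,\qquad V=1+d\,\frac{b^T-1}{b-1},\qquad w=(1-\delta)^V,\qquad c=\delta V,\qquad k=wV .$$

For $\lambda=1$, call $v$ *vacant* if $Y_v=0$, and call $i$ a *candidate* if $B_i$ contains no vacant node. Denote these sets by $W$ and $C$. Every source is a candidate, and $C$ is the output of the COMP decoder of group testing [10]. A ball contains on average $c$ sources and $k$ vacant nodes.

The control parameter is

$$u=\frac{e^{-k}}\delta=\frac1\delta\exp\big(-V(1-\delta)^V\big). \tag{3}$$

By Lemma 7 below, $u$ is asymptotically the number of false candidates per source.

For large $T$, $u$ is increasing in $\delta$ on $[\frac{\log V}{2V},\frac{\log V}V]$, and its values at the two ends tend to $0$ and $\infty$. We fix $u\in(0,\infty)$ and let $\delta=\delta_T(u)$ be the solution of (3) in this interval. Then

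$$c\sim k\sim\log V=\Theta(T),\qquad w\sim\delta .$$

The limit $N\to\infty$ is always taken first. Asymptotic notation refers to $T\to\infty$ and is uniform for $u$ in compact subsets of $(0,\infty)$.

We write $A\approx a$ for the following statement. For every $\varepsilon>0$ and every sufficiently large $T$, there is $\lambda_0<1$ such that, for each $\lambda\in[\lambda_0,1]$, we have $|A-a|\le\varepsilon$ with high probability over $G$ as $N\to\infty$.

**Theorem 2.** *For every $u>0$, simultaneously for all $T\le R\le\frac13\log_bN$,*

$$M^R\approx\frac u{1+u},\qquad \widetilde{\mathrm O}^R\approx\max(1-u,0).$$

In words, a local algorithm finds the candidates but cannot tell the true ones from the false ones. The proof is in Appendix B for $\lambda=1$ and in Appendix E for $\lambda<1$.

## 4 The Bayes-optimal phase diagram

Define

$$s(u)=(1+u)\log(1+u)-u\log u-1 .$$

This function is increasing. Its unique zero is $u_*=0.542\ldots$

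**Theorem 3.** *If $u<u_*$, then $M\approx0$ and $\widetilde{\mathrm O}\approx1$. If $u>u_*$, then $M\approx u/(1+u)$. In both cases the posterior entropy satisfies*

$$\frac{H(X\mid Y)}{\delta N}\approx\max(s(u),0).$$

The first two terms of $s$ count the ways to choose $\delta N$ sources among the candidates. The term $-1$ is the cost of reaching every infected node from the chosen sources. The next two propositions make this precise for $\lambda=1$.

Call $(G,X)$ *typical* if the empirical law of its balls of radius $5T$, with the sources marked, is within total variation $V^{-3}$ of the corresponding law on the infinite regular tree. This holds with high probability, because $G$ has few short cycles [14] and distant balls are independent.

For typical $(G,X)$, let $Z_a(G,X)$ count the sets $X'$ such that $(G,X')$ is typical, $X'$ gives the same snapshot as $X$, and $|X\setminus X'|=a$. Set $Z_a=0$ for atypical $(G,X)$. For a small fixed $\varepsilon>0$ define

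$$\Sigma(q)=h(q)+u\,h(q/u)-\mathbb 1[q\ge\varepsilon],\qquad 0\le q\le\min(1,u),$$

and extend $\Sigma$ as a constant to larger $q$.

**Proposition 4** (Appendix C). *Uniformly in $X$ and $a$,*

$$\mathbb E_G\,Z_a(G,X)\le\exp\big\{\delta N\big(\Sigma(a/\delta N)+o(1)\big)\big\}.$$

**Proposition 5** (Appendix D). *With high probability over $G$, $H(X\mid Y)\ge\delta N(s(u)-o(1))$.*

*Proof of Theorem 3.* Take $\lambda=1$; Appendix E gives the extension. The function $h(q)+uh(q/u)$ is strictly concave, with maximum $s(u)+1$ at $q=u/(1+u)$.

Suppose $u<u_*$. Proposition 4 gives $\sum_{a\ge\varepsilon\delta N}\mathbb E_GZ_a\to0$. Both $(G,X)$ and $(G,X')$ are typical with high probability, so $\hat q<\varepsilon$ with high probability. Hence $M\approx0$. The inequality $\min(m,1-m)\le2m(1-m)$ gives $\widetilde{\mathrm O}\approx1$.

For any $u$, let $z_a$ be the bound in Proposition 4. By Markov's inequality, $\mathbb E_X\sum_aZ_a/z_a\le N^2$ with high probability over $G$. Given $X$, describe $X'$ by stating whether both sets are typical, then $a=|X\setminus X'|$, then one of $Z_a$ possibilities. The atypical case contributes a vanishing entropy per node. Jensen's inequality therefore yields

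$$H(X\mid Y)=H(X'\mid X)\le\delta N\big(\mathbb E\,\Sigma(\hat q)+o(1)\big). \tag{4}$$

As $\varepsilon$ is arbitrary, (4) and Proposition 5 give the entropy formula.

Suppose $u>u_*$. Choose $\varepsilon$ so small that $\Sigma<s(u)/2$ on $[0,\varepsilon)$. Then $\Sigma\le s(u)$, with a uniform gap outside any neighbourhood of $u/(1+u)$. Since $\mathbb E\Sigma(\hat q)\ge s(u)-o(1)$, the variable $\hat q$ concentrates at $u/(1+u)$. As $\hat q\le|X|/(\delta N)$, its mean $M$ has the same limit. ∎

## 5 The region where BP is not Bayes-optimal

Theorems 2 and 3 give the following picture.

| Region | Local error $M^R$ | Optimal error $M$ |
|---|---|---|
| $0<u<u_*$ | $u/(1+u)$ | $0$ |
| $u>u_*$ | $u/(1+u)$ | $u/(1+u)$ |

Just below $u_*$, local algorithms reach a rescaled overlap of about $0.46$, while the optimum is close to $1$. The gap holds at fixed large $T$ as $N\to\infty$, so it is not a finite-size effect.

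The two initialisations compared in [2] also separate in this region. On a tree neighbourhood, undamped BP with the informed initialisation computes the posterior given the snapshot inside a ball and the true infection times outside it. This is more information than $Y$. Its limiting error after any fixed number of sweeps is therefore at most that of the optimal estimator.

The transition is a true discontinuity at finite $T$.

**Theorem 6.** *Let $\lambda=1$. There are $u_1<u_*<u_2$ such that the following holds for every sufficiently large fixed $T$. With high probability, $I=[\delta_T(u_1),\delta_T(u_2)]$ splits into three consecutive nonempty intervals. On the first $M\le0.03$, on the last $M\ge0.3$, and the length of the middle one tends to $0$ as $N\to\infty$.*

*Proof.* Take $u_1=1/2$ and $\varepsilon=0.01$. Since $u_*/(1+u_*)>0.35$, we can choose $u_2>u_*$ so that $\Sigma<0$ on $[0.01,0.33]$ for all $u\in[u_1,u_2]$. By Proposition 4, $\hat q$ avoids $[0.01,0.33]$ with high probability, uniformly in $\delta\in I$.

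Since $\hat q=(|X|/N-Q)/\delta$, Theorem 1 gives $\int_I\operatorname{Var}(\hat q)\,d\delta\to0$. Hence the measure of $\{\delta\in I:M\in[0.02,0.32]\}$ tends to zero in probability.

On $I$, the ratio $\delta/(1-\delta)$ varies by a factor $1+o(1)$. A constant multiple $\widetilde M$ of $\psi$ therefore equals $(1+o(1))M$, and it is continuous and nondecreasing. By Theorem 3 it starts below $0.025$ and ends above $0.31$. Take $\{\widetilde M\in[0.025,0.31]\}$ as the middle interval. ∎

For $d=3$ and $T=8$, solving (3) with $u=u_*$ gives $\delta\simeq0.0064$. The onset of BP instability measured on finite graphs in [4] is $\delta\simeq0.0063$. This agreement is only suggestive, since our proofs give no explicit bound on how large $T$ must be.

## 6 Conclusions

Source recovery in the SI model has a hard phase for local algorithms, with the explicit boundary $s(u)=0$ for late snapshots. For deterministic spreading the transition is of first order and the posterior is replica symmetric at every source density.

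The hardness result covers local algorithms, including BP with up to $\frac13\log_bN$ sweeps. It does not cover all polynomial-time algorithms. Theorem 1 does not exclude dynamical RSB or an instability of the BP iteration itself. Sensor observations, and transmission probabilities fixed below one as $T$ grows, remain open.

## Appendix

### A Estimates on the tree

In Appendices A–D we take $\lambda=1$. Here we work on the infinite $d$-regular tree. We use Harris's inequality: increasing functions of independent variables are positively correlated [15].

Let $r=\lceil\sqrt T\rceil$, so that $b^{O(r)}=V^{o(1)}$. The symbol $\vartheta$ denotes any quantity that decays faster than every power of $T$, uniformly in the nodes and sets involved. For $x\ne y$,

$$|B_x\cap B_y|\le V\min\big(2/3,\ b^{-\lfloor \operatorname{dist}(x,y)/2\rfloor}\big). \tag{5}$$

Indeed, the intersection is largest for neighbours, where it has $2(V-1)/d$ nodes. It also lies in a ball of radius $T-\lfloor\operatorname{dist}(x,y)/2\rfloor$ around a midpoint.

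Given a root, we use the following regions.

- The *branches* are the subtrees rooted at depth $r$.
- The *core* consists of the depths at most $3r$.
- The *shell* consists of the depths in $[T-r,T]$. It has $(1-\vartheta)V$ nodes, and its part $D_\beta$ in a branch $\beta$ has $\vartheta V$ nodes.

A path leaving a branch passes through depth $r-1$, so

$$x\in\beta,\ \operatorname{depth}(x)\ge T-r\quad\Longrightarrow\quad B_x\subset\beta\cup\text{core}. \tag{6}$$

Let $\mathbb P^\circ$ be the law conditioned on the core having no source. Then $\mathbb P^\circ\le(1+\vartheta)\mathbb P$. For $t\in\{0,1,2\}$, let $L_t(y)$ be the event $|X\cap B_y|\le t$. Its probability is $w_t\sim wc^t/t!$. Let $\Phi_i=\{i\in C\setminus X\}$.

**Lemma 7.** *Let $D$ be a finite set of nodes.*

*(a) $\sum_{y\in D\setminus\{x\}}\mathbb P(L_t(y)\mid X\cap B_x)\le V^{-1/4}+(1+\vartheta)w_t|D|$.*

*(b) Suppose $D$ lies at depths at least $T-r$ and $w|D\cap\beta|=\vartheta$ for all $\beta$. Then*

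$$\mathbb P^\circ(W\cap D\cap\beta\ne\emptyset)=(1+\vartheta)w|D\cap\beta|,\qquad \mathbb P^\circ(W\cap D=\emptyset)=e^{-(1+\vartheta)w|D|}.$$

*(c) With root $i$, let $\widehat\Phi_i$ be the event that the core has no source and the shell has no vacant node. Then $\mathbb P(\Phi_i\triangle\widehat\Phi_i)=\vartheta\delta$ and $\mathbb P(\Phi_i)=(u+\vartheta)\delta$.*

*(d) Given $i\in C$, the probability that $D\setminus\{i\}$ contains a candidate is $O(V^{-1/4}+\delta|D|)$. The same holds given $X_i=1$, or given $\Phi_i$.*

*Proof.* (a) The term for $y$ is at most the probability that $B_y\setminus B_x$ has at most $t$ sources, which is at most $w_tw^{-|B_x\cap B_y|/V}$. By (5), this is at most $V^{-1/3+o(1)}$ for the $V^{o(1)}$ nodes within distance $r$ of $x$. It is $(1+\vartheta)w_t$ for the others.

(b) Under $\mathbb P^\circ$ each node is vacant with probability $(1+\vartheta)w$. Bonferroni's inequalities and (a) give the first formula. By (6) the branches are independent, which gives the second.

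(c) By (b), $\mathbb P(\widehat\Phi_i)=(1+\vartheta)e^{-k}=(u+\vartheta)\delta$. Apply Harris's inequality under $\mathbb P^\circ$. Given $\widehat\Phi_i$, each of the $\vartheta V$ nodes at depth below $T-r$ is vacant with probability at most $2w$. Hence $\mathbb P(\widehat\Phi_i\setminus\Phi_i)=\vartheta\delta$.

On $\Phi_i\setminus\widehat\Phi_i$ the core contains a source $y\ne i$. Two sources in the core have probability at most $\delta V^{-1+o(1)}$. If $y$ is the only one, at least $(1/3-\vartheta)V$ shell nodes must be reached from outside the core. Using (b) and summing over $y$ gives

$$\mathbb P(\Phi_i\setminus\widehat\Phi_i)\le\delta V^{-1/3+o(1)}. \tag{7}$$

(d) For $U\subset B_j$, Harris's inequality gives $\mathbb P(j\in C)\ge\mathbb P(U\cap W=\emptyset)(1-w)^{|B_j\setminus U|}$. Hence

$$\mathbb P(U\cap W=\emptyset)=O\big(\delta e^{k|B_j\setminus U|/V}\big). \tag{8}$$

We show the following, given $X_i=1$ or given $\widehat\Phi_i$. A node $j\ne i$ is a candidate with probability $O(\delta^{1/3})$ if $\operatorname{dist}(i,j)\le r/2$, and with probability $O(\delta)$ otherwise.

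Given $X_i=1$, apply (8) to $U=B_j\setminus B_i$.

Given $\widehat\Phi_i$ and $\operatorname{dist}(i,j)\le r/2$, apply (b) to the shell and to its union with $B_j\setminus B_i$. The ratio of the two probabilities is at most $e^{-k/3+\vartheta}$.

Given $\widehat\Phi_i$ and $\operatorname{dist}(i,j)>r/2$, let $U$ be the part of $B_j\setminus B_i$ that descends from the ancestor of $j$ at depth $\lceil r/4\rceil$. Then $|B_j\setminus U|=\vartheta V$. By (6), the snapshot on $U$ depends on a fraction $\vartheta$ of the branches. By (b), the conditional law of these branches has density at most $1+\vartheta$ with respect to $\mathbb P^\circ$. So (8) gives $O(\delta)$.

A union bound over $j$, together with (7), proves (d). ∎

### B Proof of Theorem 2

We prove a slightly stronger statement, needed in Appendix E. Mark each node independently with a probability at most $V^{-2}$. Let $\widehat Y_x$ be the set $X\cap B_x$ if $x$ is marked, and $Y_x$ otherwise.

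**Proposition 8.** *For large $T$, for every node $i$ and every finite set $\Lambda$, the laws of $\widehat Y_\Lambda$ given $X_i=1$ and given $\Phi_i$ are within total variation $T^{-1/3}$.*

*Proof.* We use induction on $|\Lambda|$. No implicit constant below depends on $\Lambda$. Under both laws $\widehat Y$ equals $1$ on $B_i$, except with probability $\vartheta$. It therefore suffices to prove the bound $O(T^{-1/2})$ when $\Lambda$ is nonempty and disjoint from $B_i$.

**Step 1: a vacancy cannot be predicted from the other observations.** We claim that for $v\notin\Lambda$ and every $[0,1]$-valued function $f$ of $\widehat Y_\Lambda$,

$$\mathbb E[f;\,v\in W]\le O(T^{-2})\,\mathbb E[f;\,L_2(v)]+\vartheta w. \tag{9}$$

Root the tree at $v$. By Lemma 7(a), the probability that $L_2(v)$ holds and another core node is vacant or marked is $\vartheta w$. We may therefore set the arguments of $f$ in the core equal to $1$. The remaining arguments are indexed by the sets $\Lambda_\beta=(\Lambda\cap\beta)\setminus\text{core}$.

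Fix a branch $\beta$. Let $J_\beta$ be its nodes at depth $T$, and let $\xi$ be its sources at depths greater than $T$. Write $y(S)$ for the observation on $\Lambda_\beta$ produced by a source set $S$. Define

$$\mu^0_\beta=\operatorname{Law}(y(\xi)),\qquad \mu^1_\beta=\delta\sum_{j\in J_\beta}\operatorname{Law}(y(\xi\cup\{j\})),\qquad \ell_\beta=\min\Big(\frac{\mu^1_\beta}{\mu_\beta^0},\frac1u\Big).$$

By (6), an observation $(y_\beta)_\beta$ occurs together with $v\in W$ with probability $w\prod_\beta\mu_\beta^0(y_\beta)$. Now consider the configurations whose only sources in $B_v$ are two nodes at depth $T$ in different branches. They show that the same observation occurs together with $L_2(v)$ with probability at least

$$w\prod_\beta\mu^0_\beta(y_\beta)\sum_{\beta<\beta'}\ell_\beta(y_\beta)\,\ell_{\beta'}(y_{\beta'}). \tag{10}$$

All branches except at most one satisfy $|\Lambda_\beta|<|\Lambda|$. Take such a branch and $j\in J_\beta$. Let $E_j$ be the event that no candidate other than $j$ lies in $B_v\cap\beta$ or at depth below $T-r$. By Lemma 7(d), $E_j$ has probability $1-\vartheta$ given $X_j=1$ or given $\Phi_j$. On $E_j$, by (6), the observation on $\Lambda_\beta$ is $y(\xi\cup\{j\})$ if $X_j=1$, and $y(\xi)$ otherwise.

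The events $\Phi_j\cap E_j$ are disjoint, so

$$\nu:=\sum_{j\in J_\beta}\mathbb P\big(\Phi_j\cap E_j,\ y(\xi)\in\cdot\,\big)\le\mu_\beta^0 .$$

The induction hypothesis and Lemma 7(c) give $\|\nu-u\mu^1_\beta\|_1=o(\delta|J_\beta|)$. The mean of $\ell_\beta$ under $\mu_\beta^0$ is the mass of $\min(\mu^1_\beta,\mu^0_\beta/u)$. It is therefore at least $(1-o(1))\delta|J_\beta|$.

At least half of $B_v$ lies at depth $T$. Given $v\in W$, the $\ell_\beta$ are thus independent, bounded by $1/u$, and of total mean at least $c/4$. By Chernoff's bound their sum exceeds $c/8$, except with probability $e^{-\Omega(T)}$. When it does, the last sum in (10) is $\Omega(T^2)$. This proves (9).

**Step 2: a false candidate looks like a source.** Root the tree at $i$. Since $\widehat Y_\Lambda$ is independent of $X_i$, Lemma 7(c) lets us replace the two laws by $\mathbb P^\circ$ and $\mathbb P^\circ(\cdot\mid\widehat\Phi_i)$ at a cost $\vartheta$.

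Let $\pi_\beta=\mathbb P^\circ(W\cap D_\beta\ne\emptyset\mid\widehat Y_\Lambda)$, set to zero where it is undefined. Both laws are products over the branches, and their likelihood ratio is $\prod_\beta(1-\pi_\beta)/(1-\mathbb E^\circ\pi_\beta)$. Their chi-square divergence is therefore at most

$$\exp\Big(2\sum_\beta\mathbb E^\circ\pi_\beta^2\Big)-1 .$$

Applying (9) with $f=\pi_\beta$ gives

$$\mathbb E^\circ\pi_\beta^2\le2\sum_{v\in D_\beta}\mathbb E[\pi_\beta;v\in W]\le O(T^{-2})\sum_{v\in D_\beta}\mathbb E[\pi_\beta;L_2(v)]+\vartheta w|D_\beta| .$$

Remove from $L_2(v)$ the outcomes in which the core has a source, or $L_2(v')$ holds for another $v'\in D_\beta$. By Harris's inequality and Lemma 7(a), this removes probability $\vartheta w$. The remaining events are disjoint and have no source in the core. Hence the last sum is at most $\mathbb E^\circ\pi_\beta+\vartheta w|D_\beta|\le2w|D_\beta|$.

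We conclude that $\sum_\beta\mathbb E^\circ\pi_\beta^2=O(k/T^2)=O(1/T)$. The total variation is $O(T^{-1/2})$, which closes the induction. ∎

Let $P_1(y)$ and $P_0(y)$ be the probabilities of observing $y$ jointly with $X_i=1$ and with $X_i=0$. The optimal squared error is $\sum_yP_0P_1/(P_0+P_1)$, and the optimal classification error is $\sum_y\min(P_0,P_1)$. Both summands are increasing and 1-Lipschitz in each argument.

By Proposition 8, $P_0$ dominates a measure within $o(\delta)$ of $uP_1$. The two errors are therefore at least $\delta(u/(1+u)-o(1))$ and $\delta(\min(1,u)-o(1))$. The estimator $\mathbb 1[i\in C]/(1+u)$ attains the first bound. The better of the two guesses $C$ and $\emptyset$ attains the second.

In $G$, a ball of radius $\frac13\log_bN+T$ contains a cycle with probability tending to zero [14]. This proves Theorem 2 for $\lambda=1$.

### C Proof of Proposition 4

We use the pairing model and the switching method [14]. Each node carries $d$ half-edges, and $\bar\sigma$ is the partner of the half-edge $\sigma$. Simple graphs form a fraction of all pairings that is bounded away from zero.

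Fix $X$ and put $q=a/(\delta N)$. Typicality gives $|X|,|X'|\sim\delta N$ and $|C|\sim(1+u)\delta N$. Given $C$, the number of possible sets $X'\subset C$ is at most

$$\exp\{\delta N(h(q)+uh(q/u)+o(1))\}. \tag{11}$$

This settles the case $q<\varepsilon$.

For $q\ge\varepsilon$, take a pair $(G,X')$ counted by $Z_a$ and put $A=X\setminus X'$. We will rewire $G$ so that $X$ keeps its snapshot and its candidates, while $X'$ acquires new vacant nodes. Counting these rewirings gains the factor $e^{-\delta N}$. Throughout, typicality turns probabilities on the tree into counts in $G$, with errors $O(NV^{-2})$.

#### C.1 Stubs and robust nodes

A node lies *behind* $\sigma$ at distance $t$ if it ends a non-backtracking path of length $t$ that starts at the node of $\sigma$ and does not leave through $\sigma$. Put $\rho=T-3r$. A *stub of $i$* is a half-edge with $i$ behind it at distance $\rho$. A half-edge $\sigma$ is *backed* if a node of $X$ lies behind $\bar\sigma$ at distance $T-r$.

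On the tree a node has $S=db^\rho$ stubs. They are backed independently, each with probability $p=1-(1-\delta)^{b^{T-r}}=\Theta(Tb^{-r})$. By Chernoff's bound and typicality, all but $2NV^{-3}$ nodes have $(1+o(1))Sp$ backed stubs. Counting with multiplicity,

$$A\text{ has }(1+o(1))\,aSp\text{ backed stubs, and }X'\text{ has }(1+o(1))\,\delta NSp. \tag{12}$$

Both numbers are $\Theta(NT^2b^{-4r})$.

A node is *$U$-robust* if it has two edge-disjoint paths of length at most $T$ to the set $U$. On the tree a node fails to be $X$-robust with probability $V^{-\Omega(1)}$. The same holds for $W$-robustness, by Lemma 7(b) applied to the part of the shell in one direction from the root.

#### C.2 Good stubs and good nodes

Call a backed stub $\tau$ of $i\in A$ *good* if its $3T$-neighbourhood is a tree and:

1. no candidate other than $i$ is within $T-2r$ of its node;
2. no vacant node is within $T-5r$ of its edge;
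3. all nodes within $5r$ of its edge are $X$-, $X'$- and $W$-robust.

By Lemma 7(d), condition 1 excludes $O(\delta NS\,Tb^{-2r})$ stubs. Conditions 2 and 3 exclude $O(NTb^{-5r})$ half-edges. So $A$ has $(1-o(1))aSp$ distinct good stubs.

Suppose $X'\cap B_v=\{x\}$ with $\operatorname{dist}(v,x)\ge T-r$. There are $(1+o(1))cwN$ such nodes $v$. Let $\sigma_v$ be the stub of $x$ on the path to $v$. Its node is at a distance between $2r$ and $3r$ from $v$. Call $v$ *good* if its $3T$-neighbourhood is a tree and:

4. no candidate other than $x$ is within $T-r+1$ of the node of $\sigma_v$;
5. no other node $y$ within $T-r$ of $v$ has $|X'\cap B_y|\le1$;
6. all nodes within $8r$ of $v$ are $W$-robust, and all except $v$ are $X'$-robust.

These conditions involve only $(G,X')$, because $X'$ determines $W$ and $C$. Each fails with conditional probability $o(1)$ on the tree.

- Failure of 4 is an increasing event. We may condition only on $x\in X'$ and apply Lemma 7(d).
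- Condition 5 follows from Lemma 7(a).
- Failure of $W$-robustness is increasing, so conditioning on $L_1(v)$ makes it less likely. Our assumption on $X'\cap B_v$ has probability $1-o(1)$ given $L_1(v)$.
- A node $y\ne v$ has at least two directions pointing away from $v$. Each contains $b^{T-1}$ nodes of $B_y\setminus B_v$, so $y$ is $X'$-robust with probability $1-V^{-\Omega(1)}$.

Hence there are $(1+o(1))cwN$ good nodes.

We also need to bound $|A\cap B_v|$ on average. Let $\zeta_i$ count the nodes $y\in B_i$ with $|X'\cap B_y|\le1$. Its mean is $(1+o(1))ck$, and Lemma 7(a) shows that its variance is $o((ck)^2)$. Since $\zeta_i$ is decreasing in $X'$, Harris's inequality gives

$$\mathbb E[(\zeta_i-ck)_+;\,i\in C]=o(\delta ck).$$

As $A\subset C$, it follows that $\sum_{i\in A}\zeta_i\le(1+o(1))ack$. The average of $|A\cap B_v|$ over good nodes is therefore at most

$$(1+o(1))\,aV/N. \tag{13}$$

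#### C.3 The rewiring

Put $n=\lfloor wN\rfloor$. Choose $n$ good nodes over which the average of $|A\cap B_v|$ is at most $1+1/T$ times (13). By Markov's inequality, at least a fraction $1/(T+1)$ of all $n$-subsets qualify.

For each chosen $v$, choose a good stub $\tau_v$ so that the $2n$ edges containing the $\sigma_v$ and $\tau_v$ are at mutual distances greater than $20r$. The $\sigma_v$ are already separated by condition 5. At each choice the requirement excludes only $nV^{o(1)}=o(aSp)$ stubs. By Stirling's formula, the total number of choices is at least

$$\big((1-o(1))\,e\,c\,aSp\big)^n. \tag{14}$$

Cut the edges $\sigma_v\bar\sigma_v$ and $\tau_v\bar\tau_v$, and create $\bar\sigma_v\tau_v$ and $\sigma_v\bar\tau_v$. Call the resulting pairing $\widetilde G$.

Every cut edge is farther than $T-5r$ from $C\cup W$. A path in $G$ of length at most $T$ that ends in $C\cup W$ can therefore meet a cut edge only within $5r$ of its starting node. For a given starting node there is at most one such edge. The following four properties hold in $\widetilde G$.

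**(i) $C$ and $W$ remain at distance greater than $T$.** A path between them that uses new edges needs more than $T-5r$ steps before the first new edge, and more than $T-5r$ after the last.

**(ii) Every node outside $C$ remains within $T$ of $W$.** If its shortest path was cut, the node is $W$-robust, and one of its two paths survives.

**(iii) Every node outside $W$ remains within $T$ of $X$.** If its shortest path used $\tau_v\bar\tau_v$, robustness applies. If the path crossed from $\bar\sigma_v$ to $\sigma_v$, its remainder had length at least $\rho$ by condition 4. Replace the remainder by the path of length $\rho$ behind $\tau_v$. If it crossed in the other direction, its remainder had length greater than $T-r$. Replace the remainder by the path to $X$ behind $\bar\tau_v$, which exists because $\tau_v$ is backed.

**(iv) The vacant set of $X'$ is $W$ together with the chosen nodes.** The nodes of $W$ stay vacant by (i). Unchosen nodes outside $W$ stay infected by robustness.

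For a chosen $v$, consider a non-backtracking path of length at most $T$ from $v$ to $C$ that uses a new edge. All its new edges occur in its first $5r$ steps. By separation and the absence of short cycles, the only one is $\bar\sigma_v\tau_v$. At most $T-2r$ steps remain after it. By condition 1, the path is then the one leading to the node of $A$ behind $\tau_v$, which is not in $X'$. The only old path from $v$ to $X'$ was cut, so $v$ is vacant.

#### C.4 Counting

By (i)–(iii), $X$ has the same candidate set in $\widetilde G$ as in $G$. The number of possible pairs $(\widetilde G,X')$ is thus at most (11) times the number of pairings.

Given such a pair, (iv) identifies the chosen nodes. To recover $G$ and all the choices, it suffices to identify the two new edges belonging to each chosen $v$.

- The edge $\bar\sigma_v\tau_v$ is determined by a non-backtracking path of length at most $T$ from $v$ to $A$. By the proof of (iv), there are at most $1+|A\cap B_v|$ such paths, with the ball taken in $G$. Since $aV/N\ge\varepsilon c\to\infty$, the AM–GM inequality bounds the product over $v$ by $((1+o(1))aV/N)^n$.
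- The half-edge $\sigma_v$ is a backed stub of $X'$ in $\widetilde G$. Any such stub that was not one in $G$ lies within $5r+1$ of a new edge. By (12), there are at most $(1+o(1))\delta NSp$ possibilities.

Each pair $(\widetilde G,X')$ therefore arises at most $((1+o(1))\,c\,aSp)^n$ times. The ratio of this number to (14) is $e^{-(1-o(1))n}=e^{-(1-o(1))\delta N}$. Multiplying by (11) proves Proposition 4. ∎

### D Proof of Proposition 5

Fix $\alpha\in(0,1)$. Keep each candidate independently with probability $\theta=\alpha/(1+u)$, and call the resulting set $K$. Then

$$H(X\mid Y)=Nh(\delta)-H(Y)=Nh(\delta)-H(K)-H(Y\mid K)+H(K\mid Y). \tag{15}$$

We first show that on the tree

$$z:=\mathbb P(K\cap B_v=\emptyset)\le(1+o(1))e^{-\alpha c}. \tag{16}$$

Root the tree at $v$. Call $j\in D_\beta$ an *inner candidate* if every node of $B_j$ outside the core is within $T$ of a source in $\beta$. These events are independent across branches.

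Suppose $j\in C$ and no other candidate lies in $D_\beta$ or at depth below $T-r$. Then $j$ is an inner candidate by (6), and these events are disjoint for different $j\in D_\beta$. By Lemma 7(c,d), the branch contains an inner candidate with probability at least $(1-\vartheta)(1+u)\delta|D_\beta|$.

If the core has no vacant node, every inner candidate is a candidate. Hence

$$z\le wV^{o(1)}+\exp\big(-(1-\vartheta)\theta(1+u)\delta V\big),$$

which gives (16).

All but a vanishing fraction of the nodes of $G$ have tree neighbourhoods. Also, $Y_v=1$ whenever $K$ meets $B_v$. Using subadditivity of entropy and $wc=\delta k$, we get

$$\begin{aligned}
H(K)/N&\le\alpha\delta\big(\log(1/\delta)+1-\log\alpha+o(1)\big),\\
H(Y\mid K)/N&\le w\big(1+\log(z/w)\big)+o(\delta)\le\delta\big(1+(1-\alpha)k+o(1)\big),\\
H(K\mid Y)/N&=\delta\big((1+u)h(\theta)+o(1)\big).
\end{aligned}$$

Insert these into (15) and use $\log(1/\delta)-k=\log u$:

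$$\frac{H(X\mid Y)}{\delta N}\ge(1-\alpha)\log u-\alpha+\alpha\log\alpha+(1+u)\,h\Big(\frac\alpha{1+u}\Big)-o(1).$$

The right side, without the error term, tends to $s(u)$ as $\alpha\to1$. ∎

### E Transmission probabilities close to one

Fix $T$. Write $Y^\lambda$ for the actual snapshot and $Y$ for the deterministic one. Draw in advance the $dT$ possible transmission attempts of each node, and call the node *faulty* if any of them fails. This has probability $\eta_0=1-\lambda^{dT}$. If $B_v$ has no faulty node, then $Y_v^\lambda=Y_v$.

**Theorem 2.** On the tree, give each ordered pair $(x,y)$ with $x\in B_y$ an independent coin with success probability $\eta_0^{1/V}$. Declare $y$ faulty when all its $V$ coins succeed, and draw its attempts conditionally on its status. Mark $x$ when at least one of its coins succeeds.

The marks are independent, with probability at most $V^{-2}$ for $\lambda$ close to one. Moreover, $Y^\lambda_\Lambda$ is a function of $\widehat Y_\Lambda$ and the attempts, which are independent of $X$ given $\widehat Y_\Lambda$. The lower bounds of Appendix B therefore apply. The estimators attaining them change with probability at most $V^2\eta_0$.

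**Theorem 3.** Fix a small $\eta>0$. For $\lambda$ close enough to one,

$$H(X\mid Y^\lambda)\ge H(X\mid Y)-H(Y^\lambda\mid Y)\ge H(X\mid Y)-Nh(\eta),$$

so Proposition 5 persists. With high probability, $Y^\lambda$ differs from the deterministic snapshot of $X$ in at most $\eta N/2$ places. By the Nishimori conditions the same holds for $X'$. Their deterministic snapshots thus differ on a set $\Delta$ of size at most $\eta N$.

Redefine $Z_a$ to allow this discrepancy, and halve the tolerance in the definition of typicality. The sets $X\cup\Delta$ and $X'\cup\Delta$ have equal deterministic snapshots, and for small $\eta$ they are typical in the original sense. The map $(X,X')\mapsto(X\cup\Delta,X'\cup\Delta)$ is at most $e^{2h(\eta)N}$-to-one. It changes $a$ by at most $\eta N$, and it lowers the prior weight of $X$ by a factor at most $\delta^{-\eta N}$.

Apply Proposition 4 with $\varepsilon/2$ and take $\eta$ small in terms of $T$. Its bound then holds for the new count averaged over $X$, which is all that Sec. 4 uses. ∎

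### F Self-averaging of the overlap

We prove the last assertion of Theorem 1, and may assume $V^2\le N$. We use weak side information, as in [7, 8]. The structure of the spreading model lets us bound its effect on the original posterior.

Let $0<\kappa\le1/2$. Write $X=X^-\cup X^+$, where the two parts are independent Bernoulli sets and $X^+$ has density $\kappa\delta$. The density of $X^-$ is $\delta^-=(\delta-\kappa\delta)/(1-\kappa\delta)\ge\delta-\kappa$. Let $U_i=1$ for $i\in X^+$, and let $U_i$ be a fair bit otherwise. Given $X$, the $U_i$ are independent with means $(1+\kappa X_i)/2$.

Set $\tilde m_i=\mathbb E[X_i\mid Y,U_1,\dots,U_{i-1}]$. The pair $(Y,U)$ can be generated from $X^+$ and the snapshot of $X^-$. Given these two, the optimal squared error per node is $(1-\delta)\psi(\delta^-)$. Setting $\psi=0$ on negative arguments, we obtain

$$\frac1N\sum_i\mathbb E(\tilde m_i-m_i)^2\le\psi(\delta)-\psi(\delta-\kappa). \tag{17}$$

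The right side integrates over $\delta\in(0,1)$ to at most $\kappa$.

Next consider $\mathcal L=-\log\mathbb P(U\mid Y)=\log\mathbb P(Y)-\log\mathbb P(Y,U)$. The Efron–Stein inequality [15] gives $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$ whenever $F_i$ does not depend on the randomness at node $i$. For each of the two log-probabilities, obtain $F_i$ by omitting $Y_{B_i}$ and $U_i$. Then $F-F_i$ is the conditional log-probability of a variable with at most $2^{V+1}$ values, so

$$\mathbb P(|F-F_i|>t)\le2^{V+1}e^{-t}.$$

Hence $\operatorname{Var}\mathcal L=O(NV^2)$.

By the chain rule, $\mathcal L$ differs by a martingale with bounded increments from

$$\sum_ih\Big(\frac{1+\kappa\tilde m_i}2\Big)=N\log2-\frac{\kappa^2}2\sum_i\tilde m_i^2+O(N\kappa^4).$$

So $N^{-1}\sum_i\tilde m_i^2$ has variance $O(V^2/(\kappa^4N)+\kappa^4)$. Since $\mathbb E[Q\mid Y]=N^{-1}\sum_im_i^2$, inequality (17) gives

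$$\int_0^1\operatorname{Var}\big(\mathbb E[Q\mid Y]\big)\,d\delta=O\Big(\kappa+\frac{V^2}{\kappa^4N}\Big).$$

Take $\kappa=\frac12(V^2/N)^{1/5}$. The remaining part of the variance, $\mathbb E\operatorname{Var}(Q\mid Y)\le2\sqrt{\chi/N}$, integrates to at most $2/\sqrt N$. ∎
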